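\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bt}{\beta}
\newcommand{\lb}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\wt}{\widetilde}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Gaussian weight with a jump]{Hankel determinant for the Gaussian weight
with a jump: a Sturm--Liouville proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Its--Krasovsky asymptotics for the Hankel
determinant of the Gaussian weight with a jump. We diagonalize the moment matrix
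with a second order differential operator, and estimate the resulting product by
means of Sturm's comparison argument and a scalar Riccati equation.
\end{abstract}

\maketitle

\section{Introduction}

Let
\begin{equation}\label{Dn}
D_n(\bt)=\det\left(\int_{\R}x^{j+k}w(x)\,dx\right)_{j,k=0}^{n-1},\qquad
w(x)=e^{-x^2}\begin{cases}e^{i\pi\bt},&x<\mu,\\ e^{-i\pi\bt},&x\ge\mu.\end{cases}
\end{equation}
Up to the factor $e^{i\pi\bt n}$, the ratio $D_n(\bt)/D_n(0)$ is the generating
function for the number of eigenvalues of a GUE matrix to the right of $\mu$.

The behaviour of this ratio for large $n$, with $\mu$ in the bulk of the
spectrum, was determined by Its and Krasovsky \cite[Theorem 1.1]{IK}. They apply
the Deift--Zhou method to the Riemann--Hilbert problem for the polynomials
orthogonal with respect to $w$. This takes a global parametrix, two Airy
parametrices, a confluent hypergeometric parametrix and the first correction to
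the resulting approximation, after which a differential identity is integrated
in $\bt$. Riemann--Hilbert analysis was later used for general one-cut
potentials with several singularities \cite{Ch} and for a jump at the edge
\cite{BCI}. A dynamical extension is given in \cite{Ke}. To our knowledge, the
estimate of \cite{IK} has so far been obtained only by this method.

In this paper we prove the following statement by a different route.

\begin{theorem}\label{Th1}
Let $\lb\in(-1,1)$, $|\Re\bt|<1/2$, $\mu=\lb\sqrt{2n}$, and put
\[
\theta=\arcsin\lb+\lb\sqrt{1-\lb^2},\qquad \Lambda=8n(1-\lb^2)^{3/2}.
\]
Then, with $G$ denoting the Barnes function,
\begin{equation}\label{as}
\frac{D_n(\bt)}{D_n(0)}=G(1+\bt)G(1-\bt)\,\Lambda^{-\bt^2}e^{2in\bt\theta}
\left[1+O\left(\frac{\ln n}{n^{1-2|\Re\bt|}}\right)\right],\qquad n\to\infty,
\end{equation}
uniformly for $\lb$ and $\bt$ in compact subsets of their ranges.
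\end{theorem}

This contains Theorem 1.1 of \cite{IK}, where $|\Re\bt|<1/4$ and the error is
$O(n^{-1+4|\Re\bt|}\ln n)$. It was noted in \cite{IK,Ch} that the wider strip
should be accessible with more work; here it needs none. We do not treat the
recurrence coefficients, which are also studied in \cite{IK}.

The proof starts from an exact factorization
\[
\frac{D_n(\bt)}{D_n(0)}=\prod_{j=1}^n(\cos\pi\bt-i\si_j\sin\pi\bt),
\]
in which the numbers $\si_j\in(-1,1)$ do not depend on $\bt$. Each $\si_j$
corresponds to a rescaled eigenvalue $\ep_j$ of a differential operator. We show
that $\si_j\approx\tanh\pi\ep_j$ and $\Phi(\ep_j)\approx j-1/2$, where
\begin{equation}\label{Phi}
\Phi(\ep)=\frac n2+\frac{n\theta+\ep\ln\Lambda}{\pi}
-\frac{\ln\Gamma(\frac12+i\ep)-\ln\Gamma(\frac12-i\ep)}{2\pi i}.
\end{equation}
The sum over $j$ then becomes an integral, which is evaluated by residues.

The main simplification is that both $\si_j$ and the index $j$ can be read off
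\emph{exactly} from the values of the eigenfunction on the vertical ray
$\mu+i\R_+$ (Proposition \ref{Prop2}). On this ray the differential equation has
no turning points and its solution does not vanish, so one elementary inequality,
(\ref{err}) below, gives all the approximations. The edges of the spectrum never
appear. Apart from basic analysis and standard properties of $\Gamma$ and $G$, we
use only the textbook formulas for Kummer functions stated in the appendix.

Several ingredients come from earlier work. The operator is Gr\"unbaum's
\cite{Gr} analogue of the prolate operator of Slepian and Pollak \cite{SP}. For
the sine kernel, eigenvalue asymptotics of the above form go back to Slepian
\cite{Sl} (see also \cite{dCM}), and their agreement with the Fisher--Hartwig
approach was pointed out in \cite{EP}. Closest to our setting is the work of
Bonsignori and Eisler \cite{BE}, who predicted the relation between $\si_j$ and
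$\ep_j$ from conformal field theory and tested it numerically. Eisler \cite{Ei}
showed, using Kummer functions, that this relation is exact for the sine kernel
on a half-line. S\"usstrunk and Ivanov \cite{SI} went in the direction opposite
to ours, from a conjectured expansion of the sine-kernel determinant to a
quantization rule. They also treat oscillating terms by moving the contour, as we
do in Section 5. The count of zeros in Section 2 is of the kind known for
Heine--Stieltjes polynomials \cite[\S6.8]{Sz}. Our contribution is the passage to
the vertical ray and the resulting estimates. No result of these papers is
assumed.

Throughout, $n$ is large, $\br\ep=1+|\ep|$, and $C,c$ denote positive constants
that depend only on the compact sets containing $\lb$ and $\bt$. The functions
$\ln\Gamma$ and $\ln G$ are analytic in $\Re z>0$ and real for $z>0$, and
$\psi=\Gamma'/\Gamma$.

\section{Sturm--Liouville problem for $D_n(\bt)$}

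Let $\cH\subset L^2(\R)$ consist of the functions $p(x)e^{-x^2/2}$, where $p$ is
a real polynomial of degree at most $n-1$. Set
\[
L\vp=\bigl((x-\mu)\vp'\bigr)'+(x-\mu)(2n-x^2)\vp .
\]
We have
\[
e^{x^2/2}L\bigl(pe^{-x^2/2}\bigr)=(x-\mu)\bigl[p''-2xp'+(2n-2)p\bigr]+p'-\mu p,
\]
and the square bracket has degree at most $n-2$. Hence $L$ maps $\cH$ into
itself. Moreover,
\begin{equation}\label{Lag}
\vp L\chi-\chi L\vp=\bigl[(x-\mu)(\vp\chi'-\chi\vp')\bigr]',
\end{equation}
so $L$ is symmetric on $\cH$ for the scalar product of \emph{each} of the spaces
$L^2(-\infty,\mu)$ and $L^2(\mu,\infty)$.

If $\vp$ has a zero of order $m\ge1$ at $\mu$, then $L\vp$ vanishes there to order
exactly $m-1$. Thus no eigenfunction vanishes at $\mu$, and the eigenvalues
$E_1<\dots<E_n$ of $L$ on $\cH$ are simple. Let $\vp_1,\dots,\vp_n$ be
corresponding eigenfunctions, normalized in $L^2(\R)$. They are orthogonal on each
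of the two half-lines, and so
\begin{equation}\label{orth}
\int_\R\vp_j\vp_l\,dx=\delta_{jl},\qquad
\int_\R\sgn(x-\mu)\,\vp_j\vp_l\,dx=\si_j\delta_{jl},
\end{equation}
which defines the numbers $\si_j\in(-1,1)$.

\begin{proposition}\label{Prop1}
We have
\begin{equation}\label{prod}
\frac{D_n(\bt)}{D_n(0)}=\prod_{j=1}^n(\cos\pi\bt-i\si_j\sin\pi\bt).
\end{equation}
The function $\vp_j$ has exactly $j-1$ zeros in $(-\infty,\mu)$ and $n-j$ zeros in
$(\mu,\infty)$.
\end{proposition}

\begin{proof}
Passing from the basis $x^ke^{-x^2/2}$ of $\cH$ to the basis $\vp_j$ multiplies
the determinant (\ref{Dn}) by a factor independent of $\bt$. Since
$e^{x^2}w(x)=\cos\pi\bt-i\sgn(x-\mu)\sin\pi\bt$ for $x\ne\mu$, formula
(\ref{prod}) follows from (\ref{orth}).

Let $(x_1,x_2)$ be one of the intervals into which the zeros of $\vp_j$ divide
$(-\infty,\mu)$. Suppose that $\vp_{j+1}$ has no zero in it. After a change of
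signs, both functions are positive there, and (\ref{Lag}) gives the contradiction
\[
0<(E_{j+1}-E_j)\int_{x_1}^{x_2}\vp_j\vp_{j+1}\,dx
=\Bigl[(\mu-x)\vp_{j+1}\vp_j'\Bigr]_{x_1}^{x_2}\le0
\]
(an endpoint equal to $-\infty$ or $\mu$ contributes nothing). So the number of
distinct zeros of $\vp_j$ in $(-\infty,\mu)$ increases strictly with $j$. As it
lies between $0$ and $n-1$, it equals $j-1$. On $(\mu,\infty)$ the same argument,
with $\vp_j$ and $\vp_{j+1}$ interchanged, shows that the number of zeros
decreases strictly.
\end{proof}

\section{Two exact identities}

We now move to the ray $x=\mu+ir/k$, $r\ge0$, using the notation
\[
k=\sqrt{2n-\mu^2},\qquad h=\frac1{k^2}=\frac1{2n(1-\lb^2)},\qquad
a=\frac\mu k=\frac\lb{\sqrt{1-\lb^2}},\qquad \ep_j=\frac{E_j}{2k}.
\]
The function $y(r)=\vp_j(\mu+ir/k)/\vp_j(\mu)$ satisfies, with $\ep=\ep_j$,
\begin{equation}\label{ode}
y''+\frac{y'}r=Vy,\quad y(0)=1,\qquad
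V=Q+\frac{2i\ep}r,\quad Q=1-2iahr+h^2r^2 .
\end{equation}
For any complex $\ep$, let $y$ be the solution of (\ref{ode}) that is regular at
$0$. It is obtained by iterating the Volterra equation
$y(r)=1+\int_0^r\ln(r/s)\,sV(s)y(s)\,ds$. This shows that $y$ is entire in $r$ and
$\ep$, and that
\begin{equation}\label{order}
|y(r)|\le\sum_{m\ge0}\frac{(Kr)^m}{m!^2}\le e^{2\sqrt{Kr}},\qquad
K=\max_{0\le s\le r}|sQ(s)|+2|\ep|.
\end{equation}
The logarithmic derivative $u=y'/y$ solves the Riccati equation
\begin{equation}\label{ric}
u'+u^2+u/r=V .
\end{equation}
We write $\ln y(r)=\int_0^ru\,ds$ and $\arg y=\Im\ln y$. The next lemma justifies
this; it also holds, with the same proof, when $h$ is replaced by $0$.

\begin{lemma}\label{Lem}
If $\Im\ep\le0$, then $y$ has no zeros on $[0,\infty)$ and
\begin{equation}\label{Reu}
\Re u(r)\ge\frac r{2+r}.
\end{equation}
For each $r\ge0$, $\arg y(r)$ is a nondecreasing function of $\ep\in\R$.
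\end{lemma}

\begin{proof}
Up to the first zero of $y$, the function $p=\Re u$ satisfies
$p'+p^2+p/r=\Re V+(\Im u)^2\ge1$. The function $p_0=r/(2+r)$ satisfies
$p_0'+p_0^2+p_0/r\le1$. Hence $Z=r(p-p_0)$ obeys $Z'+(p+p_0)Z\ge0$ and $Z(0)=0$,
so that $Z\ge0$. In particular $|y|$ increases, and there is no first zero.

Now fix $r$. By (\ref{order}), $y(r)$ is an entire function of $\ep$ of order at
most $1/2$, and we have just seen that its zeros $\zeta_m$ lie in the open upper
half-plane. By Hadamard's factorization,
$\partial_\ep\arg y(r)=\sum_m\Im(\ep-\zeta_m)^{-1}\ge0$ for real $\ep$.
\end{proof}

For those real $\ep$ for which the limit exists, define the phase
\begin{equation}\label{Phin}
\Phi_n(\ep)=\frac n2+\frac1\pi\lim_{r\to\infty}\bigl(\arg y(r)+ar\bigr).
\end{equation}
By the lemma, $\Phi_n$ is nondecreasing on its domain.

\begin{proposition}\label{Prop2}
Let $\ep=\ep_j$, $1\le j\le n$. Then
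\begin{equation}\label{ids}
\Phi_n(\ep_j)=j-\frac12,\qquad
\si_j=-\frac2\pi\int_0^\infty\Im\frac1{y(r)^2}\,\frac{dr}r .
\end{equation}
Furthermore, $|y(r)|^2\ge1+(2\ep_j^2+\frac12)r^2$ for $r\ge0$.
\end{proposition}

\begin{proof}
Write $\vp=\vp_j$. Proposition \ref{Prop1} accounts for all the zeros
$x_1,\dots,x_{n-1}$ of $\vp$, and therefore
\[
y(r)=e^{-iar+hr^2/2}\prod_{l=1}^{n-1}\left(1+\frac{ir}{k(\mu-x_l)}\right).
\]
As $r\to\infty$, the argument of the $l$th factor tends to
$\frac\pi2\sgn(\mu-x_l)$. So the limit in (\ref{Phin}) is
$\frac\pi2[(j-1)-(n-j)]$, which is the first identity. The product also shows that
$|y|^2$ is a power series in $r^2$ with nonnegative coefficients. By (\ref{ode}),
$y=1+2i\ep r+(\frac14-\ep^2)r^2+\cdots$, so the series for $|y|^2$ begins with
$1+(2\ep^2+\frac12)r^2$. This gives the inequality.

For the second identity, put
\[
\omega(x)=\sgn(x-\mu)-\si_j,\qquad
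F(z)=\int_\R\frac{\omega(x)\vp(x)^2}{x-z}\,dx,\qquad \Im z>0.
\]
By (\ref{orth}), $\omega\vp$ is orthogonal to $\cH$. The function
\[
x\mapsto\frac{\vp'(x)\vp(z)-\vp(x)\vp'(z)}{x-z}
\]
is $e^{-x^2/2}$ times a complex polynomial of degree at most $n-1$, so its
integral against $\omega\vp$ vanishes. Integrating by parts and then using this
fact, we get
\[
F'(z)=\frac{2\vp(\mu)^2}{\mu-z}+2\int_\R\frac{\omega\vp\vp'}{x-z}\,dx
=\frac{2\vp(\mu)^2}{\mu-z}+\frac{2\vp'(z)}{\vp(z)}F(z).
\]
Thus $(F/\vp^2)'=2\vp(\mu)^2/\bigl((\mu-z)\vp^2\bigr)$. Since $F/\vp^2\to0$ at the
far end of the ray, it follows that
\[
\frac{F(\mu+i\delta/k)}{\vp(\mu)^2\,y(\delta)^2}=2\int_\delta^\infty\frac{dr}{r\,y(r)^2},
\qquad\delta>0 .
\]
Let $\delta\to0$. Then $F=O(|\ln\delta|)$ and $y(\delta)=1+O(\delta)$. Also
$\pi^{-1}\Im F$ is the Poisson integral of $\omega\vp^2$, so it tends to the mean
$-\si_j\vp(\mu)^2$ of the two one-sided limits at $\mu$. Taking imaginary parts
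completes the proof.
\end{proof}

\section{Asymptotic analysis of the Riccati equation}

In this section $\ep$ is real, unless stated otherwise. Let
$\wt u\in C^1[0,\infty)$ be a trial solution of (\ref{ric}), with residual
$\cR=\wt u'+\wt u^2+\wt u/r-V$. The function $Z=r(u-\wt u)$ vanishes at $0$ and
satisfies $Z'+(u+\wt u)Z=-r\cR$. Therefore
\begin{equation}\label{err}
r\,|u(r)-\wt u(r)|\le\int_0^r\exp\left(-\int_s^r\Re(u+\wt u)\right)s|\cR(s)|\,ds .
\end{equation}
We apply this inequality three times.

\subsection{The model solution}
Let $y_0$ and $u_0$ be the functions $y$ and $u$ for $h=0$, that is, for $Q=1$.
Put $b=i\ep-\frac12$. In this case the trial solution $\wt u=1+b/(1+r)$ has
\[
\Re\wt u\ge\frac12,\qquad \cR=\frac{b^2-b}{(1+r)^2}-\frac b{r(1+r)} .
\]
Since $\Re u_0\ge0$ and $\int_0^re^{-(r-s)/2}(1+s)^{-1}ds\le Cr(1+r)^{-2}$, we
obtain from (\ref{err})
\begin{equation}\label{u0}
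\left|u_0-1-\frac b{1+r}\right|\le\frac{C\br\ep^2}{(1+r)^2}.
\end{equation}
The function $y_0$ is a Kummer function, and classical formulas give (see the
appendix)
\begin{gather}
\arg y_0(r)=\ep\ln2r-\Im\ln\Gamma(\tfrac12+i\ep)+o(1),\qquad r\to\infty,\label{K1}\\
-\frac2\pi\int_0^\infty\Im\frac1{y_0(r)^2}\,\frac{dr}r=\tanh\pi\ep .\label{K2}
\end{gather}

\subsection{Asymptotics for $\si_j$}

\begin{proposition}\label{Prop3}
For all $j=1,\dots,n$,
\[
|\si_j-\tanh\pi\ep_j|\le\frac C{n\br{\ep_j}^2}.
\]
\end{proposition}

\begin{proof}
Take $\ep=\ep_j$ and $\wt u=u_0$. Then $|\cR|=|Q-1|\le Ch(r+r^2)$ and
$\Re(u+u_0)\ge0$. By (\ref{err}), $|u-u_0|\le Ch(r^2+r^3)$, and hence
\begin{equation}\label{lny}
|\ln y-\ln y_0|\le Ch(r^3+r^4).
\end{equation}
Let $m(r)=\min(|y|^2,|y_0|^2)$. For $r\le1$, Proposition \ref{Prop2} and
(\ref{lny}) give $m(r)\ge c\br\ep^2r^2$. For $r\ge1$, (\ref{Reu}) gives
$m(r)\ge m(1)e^{2(r-1)/3}$. So $m(r)\ge c\br\ep^2r^2e^{r/2}$ for all $r$, and
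\[
\frac1r\left|\frac1{y^2}-\frac1{y_0^2}\right|\le\frac{2|\ln y-\ln y_0|}{r\,m(r)}
\le\frac{Ch}{\br\ep^2}(1+r)e^{-r/2}.
\]
Now integrate, and compare (\ref{ids}) with (\ref{K2}).
\end{proof}

\subsection{Asymptotics for the phase}

\begin{proposition}\label{Prop4}
If $|\ep|\le\sqrt n$, then the limit (\ref{Phin}) exists, and
\[
|\Phi_n(\ep)-\Phi(\ep)|\le C\br\ep^3\,\frac{\ln n}n .
\]
\end{proposition}

\begin{proof}
Put $t=hr$ and $q=\sqrt Q=\sqrt{1-2iat+t^2}$, with the principal branch. Then
\[
\sqrt{1+t^2}\le\Re q\le|q|\le C(1+t).
\]
We add to $u_0$ the change that the first two WKB terms undergo when $1$ is
replaced by $Q$:
\begin{gather*}
\wt u=u_0+v,\qquad v=q-1+q_1,\\
q_1=-\frac{q'}{2q}+\frac{i\ep}r\left(\frac1q-1\right)
=-h\left[\frac{t-ia}{2q^2}+i\ep\,\frac{t-2ia}{q(q+1)}\right].
\end{gather*}
Primes denote derivatives in $r$. From these formulas,
\begin{equation}\label{q1}
|q_1|\le\frac{C\br\ep h}{1+t},\qquad |q_1'|\le\frac{C\br\ep h^2}{(1+t)^2},\qquad
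|v|\le C\br\ep h(1+r).
\end{equation}
Write $u_0=1+b/r+\eta$. By (\ref{u0}), $r|\eta|\le C\br\ep^2/(1+r)$. Using first
the equation for $u_0$ and then the definition of $q_1$, we find
\[
\cR=v'+(1+v)^2-q^2+\frac{2i\ep}r\,v+2\eta v
=q_1'+q_1^2+\frac{2i\ep}r\,q_1+2\eta v .
\]
Hence, by (\ref{q1}), $r|\cR|\le C\br\ep^3h$ for all $r$.

As $|\ep|\le\sqrt n$ and $n$ is large, $|q_1|\le1/6$. By (\ref{Reu}),
$\Re(u+\wt u)\ge-1/6$ for $r\le1$, and
$\Re(u+\wt u)\ge\sqrt{1+t^2}-\frac12\ge\frac14(1+hr)$ for $r\ge1$. Consequently
$\int_s^r\Re(u+\wt u)\ge\frac18(r-s)(1+hr)-1$, and (\ref{err}) yields
\[
|u-\wt u|\le C\br\ep^3h\min\left(1,\frac1{r(1+hr)}\right),\qquad
\int_0^\infty|u-\wt u|\,dr\le C\br\ep^3\,\frac{\ln n}n .
\]

It remains to integrate $\Im\wt u+a$ over $(0,R)$ and let $R\to\infty$, with $n$
and $\ep$ fixed. The term $u_0$ contributes (\ref{K1}). The term $-q'/2q$
contributes $-\frac12\arg q(R)\to0$. For the other two we have the primitives
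\begin{gather*}
\int q\,dt=\tfrac12\bigl[(t-ia)q+(1+a^2)\ln(t-ia+q)\bigr],\\
\int\left(\frac1q-1\right)\frac{dt}t=-\ln(1-iat+q).
\end{gather*}
As $t\to\infty$, $(t-ia)q=(t-ia)^2+\frac12(1+a^2)+o(1)$ and
$1-iat+q\sim(1-ia)t$. Since $\arctan a=\arcsin\lb$ and $1+a^2=(1-\lb^2)^{-1}$, we
get
\begin{gather*}
\int_0^\infty(\Im q+a)\,dr=\frac{a+(1+a^2)\arctan a}{2h}=n\theta,\\
\ep\,\Re\int_0^R\left(\frac1q-1\right)\frac{dr}r
=\ep\ln\frac{2\sqrt{1-\lb^2}}{hR}+o(1).
\end{gather*}
Finally $4\sqrt{1-\lb^2}/h=\Lambda$, so the four contributions add up to
\[
\lim_{R\to\infty}\int_0^R(\Im\wt u+a)\,dr
=n\theta+\ep\ln\Lambda-\Im\ln\Gamma(\tfrac12+i\ep)=\pi\left(\Phi(\ep)-\frac n2\right).
\qedhere
\]
\end{proof}

\subsection{The counting function}
The function $\Phi$ is analytic in the strip $|\Im\ep|<1/2$, where
\[
\pi\Phi'(\ep)=\ln\Lambda-\tfrac12\bigl[\psi(\tfrac12+i\ep)+\psi(\tfrac12-i\ep)\bigr].
\]
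For $\Re z>0$ we have $\psi(z)=\psi(z+1)-1/z=\ln(z+1)-1/z+O(1)$ and $\Re(1/z)>0$.
It follows that
\begin{gather}
\pi\Re\Phi'(\ep)\ge\ln n-\ln\br{\Re\ep}-C,\qquad|\Im\ep|<1/2,\label{Pl}\\
c\ln n\le\Phi'(\ep)\le C\ln n,\qquad-\sqrt n\le\ep\le\sqrt n .\label{Pr}
\end{gather}

Let $N(\ep)=\#\{j:\ep_j\le\ep\}$, and let $\ep$ be real with $|\ep|\le\sqrt n$. By
(\ref{Pr}) and Proposition \ref{Prop4},
$\Phi_n(\ep)=n(\frac12+\frac\theta\pi)+O(\sqrt n\ln n)$. As $|\theta|<\pi/2$, this
gives $0<\Phi_n(\ep)<n$. Since $\Phi_n$ is nondecreasing and
$\Phi_n(\ep_j)=j-\frac12$, we conclude that $|N(\ep)-\Phi_n(\ep)|\le\frac12$.
Hence
\begin{equation}\label{N}
|N(\ep)-\Phi(\ep)|\le\frac12+C\br\ep^3\,\frac{\ln n}n,\qquad|\ep|\le\sqrt n .
\end{equation}
In particular, $N(R)-N(-R)\le CR\ln n$ for $1\le R\le\sqrt n$. Summing over dyadic
values of $R$ shows that the $\ep_j$ with $|\ep_j|<\sqrt n$ contribute $O(\ln n)$
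to $\sum_j\br{\ep_j}^{-2}$. Each of the others contributes at most $1/n$. So
Proposition \ref{Prop3} gives
\begin{equation}\label{sum}
\sum_{j=1}^n|\si_j-\tanh\pi\ep_j|\le C\,\frac{\ln n}n .
\end{equation}

\section{Asymptotics of the Hankel determinant}

As $\si$ runs over $[-1,1]$, the point $\cos\pi\bt-i\si\sin\pi\bt$ runs over the
segment from $e^{i\pi\bt}$ to $e^{-i\pi\bt}$, which lies in the open right
half-plane. Its principal logarithm $f(\si)$ is therefore uniformly Lipschitz, and
$f(1)=-i\pi\bt$. Put $g(\ep)=f(\tanh\pi\ep)$. By (\ref{prod}) and (\ref{sum}),
$D_n(\bt)/D_n(0)=e^S$, where
\begin{equation}\label{S}
S=\sum_{j=1}^nf(\si_j)=\sum_{j=1}^ng(\ep_j)+O\left(\frac{\ln n}n\right)
=-i\pi\bt n-\int_\R g'N\,d\ep+O\left(\frac{\ln n}n\right).
\end{equation}
Since $e^{g(\ep)}=\cosh\pi(\ep-i\bt)/\cosh\pi\ep$, we have
\[
g'(\ep)=\pi\tanh\pi(\ep-i\bt)-\pi\tanh\pi\ep .
\]
With $\rho=\frac12-|\Re\bt|$, this function is analytic for $|\Im\ep|<\rho$, and
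there
\begin{equation}\label{g}
|g'(\ep)|\le\frac{Ce^{-2\pi|\Re\ep|}}{\rho-|\Im\ep|}.
\end{equation}

We first show that $N$ may be replaced by $\Phi$ in (\ref{S}):
\begin{equation}\label{repl}
\int_\R g'(N-\Phi)\,d\ep=O\bigl(n^{-2\rho}\ln n\bigr).
\end{equation}
Let $\ell=\ln n$. As $|N-\Phi|\le Cn\br\ep^2$, the region $|\ep|>\ell$ contributes
$O(1/n)$. On $[-\ell,\ell]$, by (\ref{N}), the integer $N$ differs from
$\lfloor\Phi+\frac12\rfloor$ by at most $1$, and does so only where $\Phi$ is
within $C\br\ep^3\ell/n$ of $\mathbb Z+\frac12$. By (\ref{Pr}), in a unit interval
around $\ep$ this happens on $O(\ell)$ intervals, each of length $O(\br\ep^3/n)$.
In view of (\ref{g}), replacing $N$ by $\lfloor\Phi+\frac12\rfloor$ costs
$O(\ell/n)$. The Fourier series of the sawtooth function converges boundedly, so
\[
\int_{-\ell}^\ell g'\bigl(\lfloor\Phi+\tfrac12\rfloor-\Phi\bigr)\,d\ep
=\sum_{m\ge1}\frac{(-1)^m}{2\pi im}(I_m-I_{-m}),\qquad
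I_m=\int_{-\ell}^\ell g'e^{2\pi im\Phi}\,d\ep .
\]
For $m\ge1$, move the path in $I_m$ to the other three sides of the rectangle
$|\Re\ep|\le\ell$, $0\le\Im\ep\le\tau$, where $\tau=\rho-1/\ell$. In this
rectangle, (\ref{g}) and (\ref{Pl}) give
\[
|g'(\ep)|\le C\ell e^{-2\pi|\Re\ep|},\qquad
|e^{2\pi i\Phi(\ep)}|\le\left(\frac{C\br{\Re\ep}}n\right)^{2\Im\ep}\le e^{-\Im\ep}.
\]
The vertical sides therefore contribute $O(\ell n^{-2\pi}/m)$. On the top side
$|e^{2\pi i\Phi}|\le1/2$ for large $n$, so that
$|e^{2\pi im\Phi}|\le C2^{-m}\br{\Re\ep}n^{-2\tau}$, and this side contributes
$O(2^{-m}\ell n^{-2\tau})$. Since $n^{-2\tau}=e^2n^{-2\rho}$, we obtain
$I_m=O(\ell n^{-2\rho}/m)$. The mirror image of the rectangle gives the same bound
for $I_{-m}$. This proves (\ref{repl}).

We now compute $\int g'\Phi\,d\ep$. The function $g'$ has period $i$. In the strip
$-1\le\Im\ep\le0$, its two terms have one pole each, at $i\bt-i/2$ and $-i/2$, with
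residues $1$ and $-1$. Hence, for any function $A$ that is analytic and of
polynomial growth in this strip,
\[
\int_\R g'(\ep)\bigl[A(\ep-i)-A(\ep)\bigr]\,d\ep
=2\pi i\bigl[A(i\bt-\tfrac i2)-A(-\tfrac i2)\bigr].
\]
Take for $A$, in turn, $i\ep$, $\frac i2(\ep+\frac i2)^2$ and
$\ln G(\frac12+i\ep)$. Using $G(z+1)=\Gamma(z)G(z)$ and $G(1)=1$, we get
\begin{gather*}
\int_\R g'\,d\ep=-2\pi i\bt,\qquad \int_\R\ep g'\,d\ep=\pi\bt^2,\\
\int_\R g'\ln\Gamma(\tfrac12+i\ep)\,d\ep=2\pi i\ln G(1-\bt).
\end{gather*}
The substitution $(\ep,\bt)\to(-\ep,-\bt)$ changes the sign of $g'$, so also
\[
\int_\R g'\ln\Gamma(\tfrac12-i\ep)\,d\ep=-2\pi i\ln G(1+\bt).
\]
By the definition (\ref{Phi}) of $\Phi$, therefore,
\[
-i\pi\bt n-\int_\R g'\Phi\,d\ep=2in\bt\theta-\bt^2\ln\Lambda+\ln G(1+\bt)+\ln G(1-\bt).
\]
Together with (\ref{S}) and (\ref{repl}), and since $2\rho=1-2|\Re\bt|$, this
gives (\ref{as}) and completes the proof of Theorem \ref{Th1}.

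\section{Appendix}

Here we derive (\ref{K1}) and (\ref{K2}). Let $\alpha=\frac12+i\ep$, and let
$M(z)=M(\alpha,1,z)$ and $U(z)=U(\alpha,1,z)$ be the standard solutions of
Kummer's equation $zf''+(1-z)f'-\alpha f=0$. The function $M$ is entire, and
$M(0)=1$. For $z>0$ one has \cite[\S13.2]{DLMF}
\begin{gather*}
M(z)\sim\frac{e^zz^{\alpha-1}}{\Gamma(\alpha)},\quad U(z)\sim z^{-\alpha}
\quad(z\to\infty),\qquad MU'-M'U=-\frac{e^z}{z\,\Gamma(\alpha)},\\
\Gamma(\alpha)U(z)=-\ln z-\psi(\alpha)-2\gamma+o(1)\quad(z\to0),
\end{gather*}
where $\gamma$ is Euler's constant. Substitution into (\ref{ode}) with $Q=1$ shows
that $y_0(r)=e^{-r}M(2r)$.

The asymptotics of $M$ give (\ref{K1}) up to an integer multiple of $2\pi$. By
(\ref{u0}), $\arg y_0(r)-\ep\ln2r$ converges locally uniformly in $\ep$, so this
multiple is continuous in $\ep$. It vanishes at $\ep=0$, where $y_0>0$, and hence
for all $\ep$.

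The Wronskian formula gives
\[
\int_\delta^\infty\frac{dr}{r\,y_0(r)^2}=\Gamma(\alpha)\frac{U(2\delta)}{M(2\delta)}
=-\ln2\delta-\psi(\alpha)-2\gamma+o(1),\qquad\delta\to0 .
\]
By the reflection formula, $\Im\psi(\frac12+i\ep)=\frac\pi2\tanh\pi\ep$, and
(\ref{K2}) follows on taking imaginary parts.

\begin{thebibliography}{99}

\bibitem{BCI} A. Bogatskiy, T. Claeys, A. Its, Hankel determinant and orthogonal
polynomials for a Gaussian weight with a discontinuity at the edge, Comm. Math.
Phys. 347 (2016), 127--162.

\bibitem{BE} R. Bonsignori, V. Eisler, Entanglement Hamiltonian for inhomogeneous
free fermions, arXiv:2403.14766.

\bibitem{Ch} C. Charlier, Asymptotics of Hankel determinants with a one-cut
regular potential and Fisher--Hartwig singularities, Int. Math. Res. Not. (2019),
7515--7576; arXiv:1706.03579.

\bibitem{dCM} J. des Cloizeaux, M. L. Mehta, Some asymptotic expressions for
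prolate spheroidal functions and for the eigenvalues of differential and integral
equations of which they are solutions, J. Math. Phys. 13 (1972), 1745--1754.

\bibitem{Ei} V. Eisler, On the Bisognano--Wichmann entanglement Hamiltonian of
nonrelativistic fermions, arXiv:2410.16433.

\bibitem{EP} V. Eisler, I. Peschel, Free-fermion entanglement and spheroidal
functions, arXiv:1302.2239.

\bibitem{Gr} F. A. Gr\"unbaum, A new property of reproducing kernels for classical
orthogonal polynomials, J. Math. Anal. Appl. 95 (1983), 491--500.

\bibitem{IK} A. Its, I. Krasovsky, Hankel determinant and orthogonal polynomials
for the Gaussian weight with a jump, Contemp. Math. 458 (2008), 215--247;
arXiv:0706.3192.

\bibitem{Ke} A. Keles, Non-intersecting Brownian motions and Gaussian
multiplicative chaos, arXiv:2508.11505.

\bibitem{DLMF} F. W. J. Olver, D. W. Lozier, R. F. Boisvert, C. W. Clark (eds.),
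NIST Handbook of Mathematical Functions, Cambridge University Press, 2010.

\bibitem{Sl} D. Slepian, Some asymptotic expansions for prolate spheroidal wave
functions, J. Math. and Phys. 44 (1965), 99--140.

\bibitem{SP} D. Slepian, H. O. Pollak, Prolate spheroidal wave functions, Fourier
analysis and uncertainty I, Bell System Tech. J. 40 (1961), 43--63.

\bibitem{SI} R. S\"usstrunk, D. A. Ivanov, Free fermions on a line: asymptotics of
the entanglement entropy and entanglement spectrum from full counting statistics,
arXiv:1208.5845.

\bibitem{Sz} G. Szeg\H o, Orthogonal Polynomials, 4th ed., Amer. Math. Soc., 1975.

\end{thebibliography}

\end{document}
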